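\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\en}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\|#1\|_\Sigma}

\begin{document}

\title{Optimal decay rates of the compressible Navier--Stokes--Poisson system in $\R^3$ with inhomogeneous doping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how the doping profile governs the decay of the compressible Navier--Stokes--Poisson (NSP) system in $\R^3$. For constant doping, the optimal $L^2$-rate of a charged perturbation is known to be $t^{-1/4}$. We prove that every non-constant periodic profile changes this rate. It becomes exactly $t^{-1/2}$ if the profile varies in one direction and exactly $t^{-3/4}$ if it varies in two. If it varies in three, the decay is exponential, although the system has neither friction nor a boundary. For general smooth profiles, periodic or not, we give a necessary and sufficient condition for uniform exponential decay. No smallness is assumed. The results hold for doping of any amplitude and for finite-energy weak solutions of any size, with vacuum allowed and $\gamma>3/2$.
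\end{abstract}

\section{Introduction and main results}

A viscous gas of charged particles moving through a fixed background of density $b(x)$, the doping profile, is described by the NSP system
\begin{equation}\label{nsp}
\begin{gathered}
\partial_t\rho+\dv m=0,\qquad m=\rho u,\\
\partial_tm+\dv(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla\Phi=Lu:=\mu\Delta u+(\mu+\nu)\nabla\dv u,\\
-\Delta\Phi=\rho-b,\qquad (\rho,m)|_{t=0}=(\rho_0,m_0),\qquad x\in\R^3 .
\end{gathered}
\end{equation}
Here $\mu>0$, $\frac23\mu+\nu\ge0$, and $p(\rho)=\rho^\gamma$ with $\gamma>3/2$. The Debye length has been scaled to one. Throughout, $b$ is smooth with all derivatives bounded, and $0<b_-\le b\le b_+$.

When $b$ is constant, the decay of small smooth solutions is well understood. Working in the framework of Matsumura--Nishida \cite{MN}, Li--Matsumura--Zhang \cite{LMZ} proved for integrable perturbations that
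\begin{equation}\label{quarter}
\|(m,\nabla\Phi)(t)\|_{L^2}\le C(1+t)^{-1/4},
\end{equation}
and that this rate is attained when the net charge is not zero. It is slower than the rate $t^{-3/4}$ of the Navier--Stokes equations. Wang \cite{W} obtained faster rates under stronger assumptions on the initial field, and Chikami--Danchin \cite{CD} treated critical spaces. For the half-space and exterior domains, see Liu--Wu--Zhong \cite{LWZ}.

When $b$ is not constant, much less is known. Tan--Wang--Wang \cite{TWW} considered profiles tending to a constant at infinity. They constructed global solutions near the steady state, and obtained algebraic rates when the profile is also close to a constant. For large data, the theory of Lions \cite{L} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} was extended to the NSP system by Kobayashi--Suzuki \cite{KS}. Large weak solutions of the Navier--Stokes equations are known to decay exponentially in bounded domains, where the Poincar\'e inequality is available \cite{PS,SX}.

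However, we know of no decay rate in $\R^3$ for a profile that keeps varying at infinity, even for small smooth data. The basic example is a periodic profile, such as a doping superlattice. The purpose of this paper is to find the optimal rate for every non-constant periodic profile, and to characterize the profiles that give exponential decay.

Let $h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$. The steady state is $(\rho,u,\Phi)=(\sigma,0,-h(\sigma))$, where
\begin{equation}\label{steady}
-\Delta h(\sigma)+\sigma=b,\qquad b_-\le\sigma\le b_+ .
\end{equation}
The constants $b_\pm$ are sub- and supersolutions, so $\sigma$ exists. It is unique by the maximum principle, and all its derivatives are bounded. In particular, $\sigma$ and $b$ are invariant under the same translations. We set
\begin{gather*}
n=\rho-\sigma,\qquad E=\nabla(-\Delta)^{-1}n,\qquad
H=\frac{p(\rho)-p(\sigma)-p'(\sigma)n}{\gamma-1},\qquad
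\en=\frac{|m|^2}{2\rho}+H+\frac{|E|^2}2 .
\end{gather*}

By a \emph{weak solution} we mean a finite-energy weak solution in the sense of \cite{FNP}. That is, $\rho\ge0$, $u\in L^2_{\rm loc}([0,\infty);H^1)$, and $(\rho,m)$ is continuous in time in the sense of distributions. The system \eqref{nsp} holds in distributions with $\nabla\Phi=E-\nabla h(\sigma)$, and the continuity equation holds in the renormalized sense. Finally, there is a function $\E(t)<\infty$, equal to $\int\en\,dx$ at $t=0$ and at almost every $t$, such that
\begin{equation}\label{energy}
\E(t)+\mu\int_\tau^t\|\nabla u\|_{L^2}^2\le\E(\tau),\qquad 0\le\tau\le t .
\end{equation}
By lower semicontinuity, $\int\en(t)\,dx\le\E(t)$ for every $t$.

Define the \emph{rank} $r$ of $b$ as the dimension of the span of $\{\nabla b(x):x\in\R^3\}$. If $b$ is periodic with respect to a lattice of $\R^3$, then after a rotation $x=(y,z)\in\R^r\times\R^{3-r}$ and $b=b(y)$ is periodic with respect to a lattice $\Gamma\subset\R^r$. Subscripts $y$ and $z$ will denote the corresponding components of a vector.

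First, we have the exact decay rate for ranks one and two.

\begin{theorem}\label{alg}
Let $b$ be periodic of rank $r\in\{1,2\}$. There are constants $C_b,C_b'>0$, depending only on $b,\gamma,\mu,\nu$, with the following property. Let $(\rho,u)$ be any global weak solution with $(n_0,m_0)\in L^1(\R^3)$, and put $Q=\int n_0\,dx$ and $P=\int m_0\,dx$. Then
\begin{equation}\label{charged}
\lim_{t\to\infty}t^{\frac{r+1}2}\E(t)=C_b\,Q^2 .
\end{equation}
If $Q=0$ and $|x|n_0\in L^1(\R^3)$, then
\begin{equation}\label{neutral}
\lim_{t\to\infty}t^{\frac{r+2}2}\E(t)=C_b'\,|P_z|^2 .
\end{equation}
Both limits remain true when $\E$ is replaced by $\frac12\big(\|\sqrt\rho\,u\|_{L^2}^2+\|E\|_{L^2}^2\big)$.
\end{theorem}

Periodic profiles of rank three satisfy the following condition: there are $R,c_0>0$ such that
\begin{equation}\label{P}
\int_{B_R(x_0)}|v\cdot\nabla b|^2dx\ge c_0|v|^2\qquad\text{for all }x_0,v\in\R^3 .
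\end{equation}
With no periodicity assumed, this is exactly the condition for exponential decay.

\begin{theorem}\label{expo}
{\rm(i)} If \eqref{P} holds, there is $c=c(b,\gamma,\mu,\nu)>0$ such that every weak solution with $\E(0)\le M$ satisfies, on its interval of existence,
\[
\E(t)\le C_M\,e^{-ct}\,\E(0),
\]
where $C_M$ depends only on $M,b,\gamma,\mu,\nu$.

{\rm(ii)} If \eqref{P} fails, there is no uniform decay at all. For each $t_0>0$ there are smooth compactly supported initial perturbations, of arbitrarily small positive energy, for which every weak solution on $[0,t_0]$ has $\E(t_0)\ge\frac12\E(0)$.
\end{theorem}

In unbounded domains, the usual construction of weak solutions gives the energy inequality only from $\tau=0$; see \cite{NS}. We therefore also show that solutions with the above rates exist for data of any size.

\begin{theorem}\label{exist}
Let $b$ be periodic and non-constant, or let it satisfy \eqref{P}. For all finite-energy data with $\rho_0\ge0$ and $(n_0,m_0)\in L^1$, there is a global solution having all the properties of a weak solution, except that \eqref{energy} is asserted only for $\tau=0$. Its energy $\int\en(t)\,dx$ obeys the conclusions of Theorem~\ref{alg} or Theorem~\ref{expo}{\rm(i)}, whichever applies.
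\end{theorem}

\begin{remark}
For periodic doping and $Q\ne0$, the decay of $\|\sqrt\rho\,u\|_{L^2}+\|E\|_{L^2}$ is thus as follows. The entry for $r=0$ is the small-data result \eqref{quarter}.
\[
\begin{array}{c|cccc}
\text{rank of }b&0&1&2&3\\ \hline
\text{rate}&t^{-1/4}&t^{-1/2}&t^{-3/4}&e^{-ct}
\end{array}
\]
The profile $b=1+\theta(\cos x_1+\dots+\cos x_r)$ has rank $r$ however small $\theta>0$ is. So the slow decay \eqref{quarter} is destroyed by arbitrarily small changes of the doping.
\end{remark}

\begin{remark}
Viscosity does not damp a uniform drift. But the electric field keeps $\rho$ close to $\sigma$, and this forces $\dv(\sigma u)\approx0$. A drift across the level sets of $\sigma$ must then compress the gas, which viscosity resists. This source of resistivity is known in physics: Andreev--Kivelson--Spivak \cite{AKS} computed it for stationary linearized flows. Theorem~\ref{expo} shows that it yields exponential decay without the relaxation term that is usually put into semiconductor models \cite{MRS}.
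\end{remark}

\begin{remark}
Several tools come from earlier work. Theorem~\ref{alg} is in the spirit of the results of Schonbek and Wiegner \cite{S,Wi} on incompressible flows. Lemmas~\ref{pressure} and~\ref{local} adapt the pressure estimates and the compactness method of \cite{L,FNP,FP}; see also \cite{SX}. Bloch waves were used for compressible flows by Kagei and his collaborators, for example in \cite{AEK}. Inequality \eqref{korn} is analogous to the Poincar\'e--Korn inequalities of \cite{CDHMM}. The main new steps are the spectral analysis in Proposition~\ref{modes} and the description of weakly dissipating solutions in Proposition~\ref{rigid} and Lemma~\ref{slow}.
\end{remark}

\noindent\textbf{Notations:} We write $\|\cdot\|_p$ for the norm of $L^p$, and $L^2X$ for $L^2(0,1;X)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $b,\gamma,\mu,\nu$ and on a bound $M\ge\E(0)$. They never depend on the parameters $\delta$ and $K$ used below. We put $a=h'(\sigma)$ and $\hat f(\xi)=\int fe^{i\xi\cdot x}dx$.

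\medskip
Section~\ref{sec:spec} constructs the slowly decaying modes of the linearized system. Section~\ref{sec:L2} contains the nonlinear estimates and the proof of Theorem~\ref{alg}. Theorems~\ref{expo} and~\ref{exist} are proved in Sections~\ref{sec:exp} and~\ref{sec:ex}.

\section{Spectral analysis of the linearized system}\label{sec:spec}

Let $b$ be periodic of rank $r\in\{1,2\}$. The linearized system is
\[
\partial_tn+\dv(\sigma u)=0,\qquad \sigma\partial_tu+\sigma\nabla\big(an+(-\Delta)^{-1}n\big)=Lu .
\]
We look for solutions $(\varrho,w)(y)\,e^{ik\cdot x+\lambda t}$, where $k\in\R^3$ is small and $\varrho,w$ are defined on $\R^r/\Gamma$. A subscript $k$ on an operator means that $\nabla$ is replaced by $\nabla_k=\nabla+ik$. The eigenvalue problem is
\begin{equation}\label{eig}
\lambda\varrho+\nabla_k\cdot(\sigma w)=0,\qquad
\lambda\sigma w+\sigma\nabla_k\big(a\varrho+(-\Delta_k)^{-1}\varrho\big)=L_kw .
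\end{equation}
Let $\av g$ be the mean of a periodic function, $g^\circ=g-\av g$, and $\bar\sigma=\av\sigma$. The problem \eqref{eig} is singular at $k=0$. To remove the singularity, write
\[
k=s\omega,\quad|\omega|=1,\qquad \varrho=\varrho^\circ-is\beta,\quad\beta\in\C,\qquad
\psi=a\varrho+(-\Delta_k)^{-1}\varrho^\circ .
\]
Thus $\beta\omega$ is the mean electric field. For $s\neq0$, \eqref{eig} is equivalent to
\begin{equation}\label{reg}
\begin{gathered}
\lambda\beta-\omega\cdot\av{\sigma w}=0,\qquad
\lambda\varrho^\circ+\big(\nabla_k\cdot(\sigma w)\big)^\circ=0,\\
\sigma(\lambda w+\beta\omega+\nabla_k\psi)-L_kw=0 .
\end{gathered}
\end{equation}
This system is smooth in $(s,\omega)$ for small $s$ of either sign.

Outside the proof below, we always take $s=|k|$ and $\omega=k/|k|$. Let $\zeta$ be the unit vector in the direction of $(0,k_z)$; when $k_z=0$, let it be any fixed unit vector of the $z$-space. When $r=1$, let $\zeta^\perp$ be its rotation by $\pi/2$ in the $z$-plane. We use the indices $j=+,-,0$, and also $j={\perp}$ when $r=1$. Define
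\[
d_\pm=|k|+|\omega_y|,\qquad d_0=|k|+|\omega_z|,\qquad d_\perp=|k|,
\]
\[
w^0_\pm=w^0_0=\zeta,\qquad w^0_\perp=\zeta^\perp,\qquad
\beta^0_\pm=\mp i\sqrt{\bar\sigma},\qquad\beta^0_0=\beta^0_\perp=0 .
\]

\begin{proposition}\label{modes}
There are $\delta_0,c>0$ such that, for $d_j<\delta_0$, the problem \eqref{eig} has a solution $(\lambda_j,\varrho_j,w_j)$, continuous in $k$ for $k_z\ne0$, with
\begin{equation}\label{modeest}
\|w_j-w_j^0\|_{H^4}+\|\varrho_j\|_{H^3}+|\beta_j-\beta_j^0|\lesssim d_j,
\qquad -\operatorname{Re}\lambda_j\ge c\,d_j^2 .
\end{equation}
There is a positive definite quadratic form $\mathcal Q$ on $\R^{1+r}$ such that
\begin{equation}\label{hess}
-\operatorname{Re}\lambda_\pm=\mathcal Q(\pm|k|,\omega_y)+O(d_\pm^3).
\end{equation}
Moreover, $\lambda_0$ is a smooth function of $(|k|,\omega_y,|\omega_z|)$ that vanishes where $d_0=0$. Finally, $\varrho_\perp=0$ and $\lambda_\perp=-\mu|k|^2/\bar\sigma+O(|k|^3)$.
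\end{proposition}

\begin{proof}
For $j={\perp}$, take $\varrho=0$ and $w=g\zeta^\perp$ with $\av g=1$. Then \eqref{eig} reduces to $\lambda\sigma g=\mu\Delta_kg$. At $k=0$ this self-adjoint problem has the simple eigenvalue $0$, which continues smoothly. Taking the mean gives $\lambda\av{\sigma g}=-\mu|k|^2$, and the claims follow.

For the other indices, let $w$ take values in $\C^r\oplus\C\zeta$ and let $\omega$ range over the unit sphere of $\R^r\oplus\R\zeta$. In these coordinates \eqref{reg} does not depend on $\zeta$. Multiplying its last equation by $\bar w$ and using the first two, we get
\begin{equation}\label{enid}
\begin{split}
-\operatorname{Re}\lambda\,\Big(|\beta|^2+\av{\sigma|w|^2+a|\varrho|^2+\overline{\varrho^\circ}(-\Delta_k)^{-1}\varrho^\circ}\Big)\qquad\\
=\av{\mu|\nabla_kw|^2+(\mu+\nu)|\nabla_k\cdot w|^2}.
\end{split}
\end{equation}

\emph{Step 1: Construction.} We perturb from $s=0$. For $j=\pm$ the base point is $\omega=\zeta$, $\lambda^0=\pm i\sqrt{\bar\sigma}$. For $j=0$ the base points are $\omega\perp\zeta$, $\lambda^0=0$. In both cases $\beta^0=-\lambda^0$. At a base point, the left sides of \eqref{reg} define an operator on $(\beta,\varrho^\circ,w)$,
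\[
\mathcal T:\C\times H^3_\circ\times H^4\to\C\times H^3_\circ\times H^2,
\]
where $H^3_\circ$ consists of the functions of mean zero. It is elliptic in the sense of Douglis--Nirenberg, because $(2\mu+\nu)\lambda^0+\sigma^2a\ne0$. It stays elliptic when $\sigma$ and $a$ are deformed linearly to positive constants. Hence it is Fredholm of index zero.

Consider an element of its kernel. By \eqref{enid}, $w$ is constant. The last equation says that the gradient of the periodic function $\psi$ is constant. So $\nabla\psi=0$ and $\lambda^0w+\beta\omega=0$. Pairing $\psi$ with $\overline{\varrho^\circ}$ gives $\varrho^\circ=0$. The second equation then gives $w\cdot\nabla\sigma=0$, that is, $w_y=0$. Thus the kernel is spanned by $(\beta^0,0,\zeta)$.

The functional $(g_1,g_2,g_3)\mapsto\av{g_3}\cdot\zeta-\beta^0g_1$ vanishes on the range of $\mathcal T$. Indeed, its value on $\mathcal T(\beta,\varrho^\circ,w)$ is
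\[
(\lambda^0\zeta+\beta^0\omega)\cdot\av{\sigma w}+(\bar\sigma\,\omega\cdot\zeta-\lambda^0\beta^0)\beta=0 .
\]
The derivative of \eqref{reg} with respect to $\lambda$ at the kernel element is $(\beta^0,0,\sigma\zeta)$. There the functional equals $\bar\sigma-(\beta^0)^2\ge\bar\sigma>0$. The implicit function theorem therefore gives a locally unique solution with $\av w\cdot\zeta=1$, smooth in $(s,\omega)$. For $j=0$ these local solutions patch together along the compact set of base points. Smoothness gives the first bound in \eqref{modeest}.

\emph{Step 2: Damping.} Put $\kappa=-\operatorname{Re}\lambda$. By \eqref{enid} and the normalization, $\kappa\geq0$ and $|s|+\|w^\circ\|_{H^1}\lesssim\sqrt\kappa$. Dividing the last equation of \eqref{reg} by $\sigma$, we find
\[
\lambda\av w+\beta\omega+\nabla\psi=O(\sqrt\kappa)\quad\text{in }H^{-1}.
\]
Hence $|\lambda\av w+\beta\omega|+\|\psi^\circ\|_2\lesssim\sqrt\kappa$. Pairing $\psi$ with $\overline{\varrho^\circ}$ gives $\|\varrho^\circ\|_2\lesssim\sqrt\kappa$. The second equation now gives $\|\av w\cdot\nabla\sigma\|_2\lesssim\sqrt\kappa$, so $|\av w_y|\lesssim\sqrt\kappa$. Consequently
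\[
|\beta|\,|\omega_y|\lesssim\sqrt\kappa .
\]
For $j=\pm$, $|\beta|$ is bounded below, so $|s|+|\omega_y|\lesssim\sqrt\kappa$. For $j=0$, $|\omega_y|$ is bounded below, so $|\beta|\lesssim\sqrt\kappa$. The first equation of \eqref{reg} then gives $|\omega\cdot\zeta|\lesssim\sqrt\kappa$. This proves \eqref{modeest}.

For $j=+$, the smooth function $\kappa(s,\omega_y)$ vanishes at the origin and is at least $c(s^2+|\omega_y|^2)$. Its quadratic part $\mathcal Q$ is therefore positive definite. Complex conjugation of \eqref{reg} changes the sign of $s$ and exchanges the branches $\pm$. This gives \eqref{hess}.
\end{proof}

\begin{remark}
For constant doping, long plasma waves are damped at a rate of order $|k|^2$ in every direction \cite{LMZ}. By \eqref{hess}, only those with $|\omega_y|\lesssim t^{-1/2}$ now survive until time $t$. This explains the extra factor $t^{-r/4}$.
\end{remark}

\section{$L^2$-time decay rate}\label{sec:L2}

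\subsection{$L^2$ decay rate for the slow modes}\label{sub:lin}

We keep the setting of Section~\ref{sec:spec}. Let $\Gamma^*\subset\R^r\times\{0\}$ be the dual lattice. We may assume that $\delta_0<1/2$ and that the balls $B_{\delta_0}(\xi)$, $\xi\in\Gamma^*$, are disjoint. For $f$ on $\R^3$ and periodic $g=\sum g_\xi e^{i\xi\cdot x}$, set
\[
[f,g]_k=\sum_{\xi\in\Gamma^*}\hat f(k+\xi)\,g_\xi .
\]
This equals $\int fg\,e^{ik\cdot x}dx$ when $f\in L^1$. By the Cauchy--Schwarz inequality, its norm in $L^2(|k|<\delta_0)$ is at most $C\|f\|_{H^{-l}}\sup_k\|g\|_{H^l}$, even when $g$ depends on $k$. Also $[\nabla f,g]_k=-[f,\nabla_kg]_k$, and smooth periodic factors can be moved from one argument to the other.

For $0<\delta\le\delta_0$ let $\Sigma_j=\{k:d_j<\delta\}$. On $\Sigma_j$ we define the amplitude of $(n,m)$ and its leading part by
\[
A_j=[m,w_j]_k-[n,a\varrho_j+(-\Delta_k)^{-1}\varrho_j]_k,\qquad
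A_j^0=w_j^0\cdot\hat m(k)-\beta_j^0\,\omega\cdot\hat E(k).
\]
Since $\omega\cdot\hat E=-i\hat n/|k|$, we can also write
\begin{equation}\label{Aform}
A_j=[m,w_j]_k-\beta_j\,\omega\cdot\hat E(k)-[n,\psi_j]_k,\qquad\|\psi_j\|_{H^3}\lesssim d_j .
\end{equation}
With the weights $c_\pm=\frac12$ and $c_j=1$ otherwise, put
\[
\sn A^2=\frac1{2\bar\sigma(2\pi)^3}\sum_jc_j\int_{\Sigma_j}|A_j|^2dk .
\]
Then
\begin{equation}\label{A0}
2(2\pi)^3\sn{A^0}^2=\int_{\Sigma_+}|\hat E|^2+\frac1{\bar\sigma}\int_{\Sigma_+\cup\Sigma_0}|\zeta\cdot\hat m|^2+\frac1{\bar\sigma}\int_{\Sigma_\perp}|\zeta^\perp\cdot\hat m|^2,
\end{equation}
where the last term is absent if $r=2$.

\begin{proposition}\label{linear}
Let the data be as in Theorem~\ref{alg}. Put $(\alpha,\Lambda)=(\frac{r+1}2,C_bQ^2)$ in the case \eqref{charged} and $(\alpha,\Lambda)=(\frac{r+2}2,C_b'|P_z|^2)$ in the case \eqref{neutral}. For suitable $C_b,C_b'>0$, independent of $\delta$ and of the data,
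\[
\lim_{t\to\infty}t^\alpha\sn{(e^{\lambda_jt}A_j(0))_j}^2=\Lambda .
\]
\end{proposition}

\begin{proof}
In this proof, constants in $O(\cdot)$ also depend on the data. By \eqref{Aform},
\[
A_j(0)=w_j^0\cdot\hat m_0(k)+i\beta_j\,\hat n_0(k)/|k|+O(d_j).
\]
We use $dk=s^2ds\,d\omega$. Near $\omega_y=0$, after integration in $\zeta$, the measure $d\omega$ becomes $|S^{2-r}|(1+O(|\omega_y|^2))d\omega_y$. Near $\omega_z=0$, after integration in the direction of $\omega_y$, it is comparable to $d\omega_z$ on $\R^{3-r}$.

The function $s^2|A_\pm(0)|^2$ is bounded and tends to $\bar\sigma Q^2$ as $d_\pm\to0$. Rescale $(s,\omega_y)$ by $t^{-1/2}$. By \eqref{modeest}, \eqref{hess} and dominated convergence, the branches $\pm$ together contribute $(C_bQ^2+o(1))t^{-(r+1)/2}$, where
\[
C_b=\frac{|S^{2-r}|}{32\pi^3}\int_{\R^{1+r}}e^{-2\mathcal Q}.
\]
Since $A_0(0)=O(d_0/s)$, the branch $0$ contributes $O(t^{-(6-r)/2})$. The branch $\perp$, present only for $r=1$, contributes $O(t^{-3/2})$. This proves the first case.

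In the second case $\hat n_0/|k|$ is bounded, so all $A_j(0)$ are bounded. The branches $\pm$ contribute $O(t^{-(r+3)/2})$. For $j=0,\perp$ we have $A_j(0)=w_j^0\cdot P+o(1)$ as $d_j\to0$. If $r=1$, the branch $0$ contributes $O(t^{-5/2})$. The branch $\perp$ contributes $(C_b'|P_z|^2+o(1))t^{-3/2}$, because the angular mean of $|\zeta^\perp\cdot P|^2$ is $\frac12|P_z|^2$. If $r=2$, then $|\zeta\cdot P|=|P_z|$, and $-\operatorname{Re}\lambda_0$ has a positive quadratic part in $(s,|\omega_z|)$ at each point of the equator. Rescaling these two variables gives $(C_b'|P_z|^2+o(1))t^{-2}$.
\end{proof}

\subsection{$L^2$ decay rate for the nonlinear system}

In \S\ref{sub:ref} and \S\ref{sub:ac} the doping profile is arbitrary.

\subsubsection{Reformulation of the problem}\label{sub:ref}

Put $q=p(\rho)-p(\sigma)=p'(\sigma)n+(\gamma-1)H$ and $f=\rho E-n\nabla h(\sigma)$. The momentum equation can be written in either of the forms
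\begin{gather}
\partial_tm+\dv(\rho u\otimes u)+\nabla q+f=Lu,\label{mom1}\\
\partial_tm+\sigma\big(\nabla(an)+E\big)=Lu-\dv F,\label{mom2}
\end{gather}
where
\[
F=\rho u\otimes u-E\otimes E+\big((\gamma-1)H+\tfrac12|E|^2\big)I,\qquad|F|\lesssim\en .
\]
The field satisfies
\begin{equation}\label{field}
\dv E=-n,\qquad\partial_tE=\nabla\Delta^{-1}\dv m .
\end{equation}

Split $n=n_1+n_2$ with $n_2=n\mathbf 1_{\{\rho>2b_+\}}\geq0$. Then $n_1^2+n_2+n_2^\gamma\lesssim H$ and $\rho\lesssim1+n_2$. The set $\{\rho<b_-/2\}$ has measure $O(\E)$. Since $\gamma>3/2$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{basic}
\begin{gathered}
\|n\|_{H^{-1}}^2\lesssim\int H,\qquad\|m\|_{H^{-1}}^2+\|E\|_3^2\lesssim\E,\qquad\|u\|_2^2\lesssim\E+\|u\|_6^2,\\
\|nu\|_{H^{-1}}\lesssim\|u\|_6,\qquad\|nu\|_1\lesssim\E^{1/2}\|u\|_{H^1},\qquad\int|n||u|^2\lesssim\|u\|_6\|u\|_{H^1}.
\end{gathered}
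\end{equation}

\subsubsection{Solutions that lose little energy}\label{sub:ac}

Consider a sequence of weak solutions, each restricted to a unit time interval, which we translate to $[0,1]$. We omit the index of the sequence. We call the sequence \emph{almost conservative} if
\[
0<\eps^2:=\E(0)\le M,\qquad\E(0)-\E(1)=o(\eps^2).
\]
The number $\eps$ may or may not tend to zero. The profile $b$ may vary along the sequence, provided $b_\pm$ and the bounds on its derivatives are uniform. By \eqref{energy} and \eqref{mom2}--\eqref{basic},
\begin{equation}\label{ac}
\begin{gathered}
\|\nabla u\|_{L^2L^2}+\|u\|_{L^2L^6}+\|m-\sigma u\|_{L^2H^{-1}}=o(\eps),\\
\|u\|_{L^2H^1}+\|\partial_tn\|_{L^2H^{-2}}+\|\partial_tm\|_{L^2H^{-3}}+\|\partial_tE\|_{L^2H^{-1}}=O(\eps).
\end{gathered}
\end{equation}
The three statements in this subsection concern such a sequence.

Let $\Theta(\rho)=\rho/(1+\rho)$ and $T=\Theta(\rho)-\Theta(\sigma)$. Comparing both sides for $\rho$ near $0$, $\sigma$ and $\infty$, one finds
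\begin{equation}\label{T}
|T|\le1,\qquad T^2\lesssim H\lesssim qT .
\end{equation}
For $K\ge1$, let $J_K$ be convolution with a standard radial mollifier supported in $B_{1/K}(0)$.

\begin{lemma}\label{pressure}
Let $\eta\in C_c^\infty(0,1)$, and let $\chi\in C_c^\infty(\R^3)$ or $\chi=1$. Then
\[
\limsup\,\eps^{-2}\Big|\iint\eta\,q\,(1-J_K)(\chi T)\,dx\,dt\Big|\le C_{\eta,\chi}K^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal R=\nabla\Delta^{-1}(1-J_K)$. By Newton's theorem, its kernel is bounded by $C|x|^{-2}$ and vanishes for $|x|>1/K$. So $\mathcal R$ has norm $O(1/K)$ on $L^2$ and on $L^\infty$. The operators $\mathcal R:L^2\to L^6$ and $\nabla\mathcal R:L^p\to L^p$, $1<p<\infty$, are bounded uniformly in $K$. The field $\varphi=\mathcal R(\chi T)$ therefore satisfies $\dv\varphi=(1-J_K)(\chi T)$ and
\[
\|\varphi\|_2\lesssim\frac\eps K,\quad\|\varphi\|_\infty\lesssim\frac1K,\quad
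\|\varphi\|_6+\|\nabla\varphi\|_2\lesssim\eps,\quad\|\nabla\varphi\|_p\le C_p\quad(2\le p<\infty).
\]
The renormalized equation gives $\partial_t(\chi T)=-\dv(\chi Tu)+g$, where
\[
g=Tu\cdot\nabla\chi-\chi\dv(\Theta(\sigma)u)-\chi(\rho\Theta'(\rho)-\Theta(\rho))\dv u,\qquad|g|\lesssim|u|+|\nabla u| .
\]
Hence $\|\partial_t\varphi\|_2\lesssim\|u\|_6+K^{-1}\|u\|_{H^1}$ and $\|\partial_t\varphi\|_6\lesssim\|u\|_{H^1}$.

We test \eqref{mom1} with $\eta\varphi$. The pressure produces the integral in the statement. Using $\rho\lesssim1+n_2$ and $|f|\lesssim|n_1|+|E|+n_2(1+|E|)$, we bound the other terms by
\begin{align*}
\int|m|(|\varphi|+|\partial_t\varphi|)&\lesssim\big(K^{-1}\|u\|_2+\|u\|_6\big)\big(\eps+\|u\|_{H^1}\big),\\
\int(\rho|u|^2+|\nabla u|)|\nabla\varphi|&\lesssim\|u\|_4^2+\|u\|_6^2+\eps\|\nabla u\|_2,\\
\int|f||\varphi|&\lesssim\eps\|\varphi\|_2+\big(\|n_2\|_1+\|n_2\|_{3/2}\|E\|_3\big)\|\varphi\|_\infty\lesssim\eps^2/K .
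\end{align*}
The second line uses $\gamma>3/2$. These bounds, together with $q\in L^1+L^2$ and $\dv\varphi\in L^2\cap L^\infty$, also justify the test function by mollification. Integrating in time and using \eqref{ac} proves the lemma.
\end{proof}

The next lemma takes the place of a smallness assumption.

\begin{lemma}\label{local}
We have $\displaystyle\sup_{x_0}\int_0^1\!\!\int_{B_1(x_0)}\en\,dx\,dt\to0$.
\end{lemma}

\begin{proof}
Translates in space of an almost conservative sequence are almost conservative, and $\int\en\,dx\le M$. So it suffices to show that $\iint\eta\chi\,\en\to0$ along a subsequence, for nonnegative $\eta\in C_c^\infty(0,1)$, $\eta\not\equiv0$, and $\chi\in C_c^\infty(\R^3)$. Put $\gamma_0=\min\{\gamma,2\}$ and $1/\gamma_1=1/\gamma_0+1/3$, so that $1<\gamma_1\le6/5$.

\emph{Step 1: Weak limits.} Along a subsequence, $b\to b_*$ and $\sigma\to\sigma_*$ in $C^\infty_{\rm loc}$. By \eqref{ac}, $m\to0$ in $L^2(L^6+L^{6/5})$ and $\rho|u|^2\to0$ in $L^1(0,1;L^{\gamma_1}_{\rm loc})$. The field $E$ is bounded in $L^\infty(0,1;W^{1,\gamma_0}_{\rm loc})$. By \eqref{field} and the Aubin--Lions lemma, $E\to E_*(x)$ in $C([0,1];L^3_{\rm loc})$.

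The weak limits $\bar\rho$ of $\rho$ and $\bar\Theta$ of $\Theta(\rho)$ do not depend on time, by the continuity equation and its renormalized form. Concavity gives $\bar\Theta\le\Theta(\bar\rho)$. So $\bar\Theta=\Theta(\rho_*)$ for a function $0\le\rho_*(x)\le\bar\rho(x)$ in $L^\gamma_{\rm loc}$. Put $T_*=\Theta(\rho_*)-\Theta(\sigma_*)$.

\emph{Step 2: Strong convergence of the density.} The time average $\int\eta\,q\,dt$ is bounded in $L^1_{\rm loc}$. By \eqref{mom1}, its gradient is bounded in $W^{-1,\gamma_1}_{\rm loc}$; here we use $L^1_{\rm loc}\subset W^{-1,\gamma_1}_{\rm loc}$ for the term $f$. Hence
\begin{equation}\label{equi}
\int\eta\,p(\rho)\,dt\quad\text{is bounded in }L^{\gamma_1}_{\rm loc}.
\end{equation}
For fixed $K$, the Arzel\`a--Ascoli theorem gives $J_K(\chi T)\to J_K(\chi T_*)$ uniformly in $(t,x)$. As $K\to\infty$, $J_K(\chi T_*)\to\chi T_*$ in the dual of $L^{\gamma_1}$. Lemma~\ref{pressure} and \eqref{equi} thus give $\iint\eta\chi\,q\,(T-T_*)\to0$. Since $T-T_*\to0$ weakly-$*$ in $L^\infty$ and $p(\rho_*)\in L^1_{\rm loc}$, it follows that
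\[
\iint\eta\chi\,\big(p(\rho)-p(\rho_*)\big)\big(\Theta(\rho)-\Theta(\rho_*)\big)\to0 .
\]
Both functions $p$ and $\Theta$ are strictly increasing, so $\rho\to\rho_*$ in the measure $\eta\chi\,dx\,dt$. On the set $\{\rho_*\le D\}$, the product above is at least $c_Dp(\rho)$ wherever $\rho\ge2D+1$. So $p(\rho)\to p(\rho_*)$ in $L^1(\eta\chi\,dx\,dt)$ on that set. By \eqref{equi}, the set $\{\rho_*>D\}$ contributes uniformly little when $D$ is large. Therefore $p(\rho)\to p(\rho_*)$ in $L^1(\eta\chi\,dx\,dt)$ for every $\chi$.

\emph{Step 3: Identification of the limit.} By Fatou's lemma the limit has finite energy relative to $\sigma_*$. In particular $E_*=\nabla\phi$ with $\phi\in L^6$. Put $G=\nabla h(\sigma_*)-E_*\in L^\infty+L^2$. Passing to the limit in \eqref{mom1}, \eqref{field} and \eqref{steady} gives
\[
\nabla p(\rho_*)=\rho_*G,\qquad\dv G=\rho_*-b_* .
\]
The function $\theta=(p(b_-/2)-p(\rho_*))_+$ lies in $H^1\cap L^\infty$ and vanishes outside a set of finite measure. Testing the second equation with it, we obtain
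\[
\int\theta\,(\rho_*-b_*)=\int_{\{\rho_*<b_-/2\}}\rho_*|G|^2\ge0 .
\]
Since $\rho_*-b_*<0$ wherever $\theta>0$, this forces $\rho_*\ge b_-/2$.

The chain rule now gives $\nabla h(\rho_*)=G$, so $h(\rho_*)-h(\sigma_*)+\phi$ is constant. The constant is zero, because $\rho_*-\sigma_*$ and $\phi$ are arbitrarily small outside sets of finite measure. Thus $\Delta\phi=\sigma_*-\rho_*$ has the same sign as $\phi$. By Kato's inequality $|\phi|$ is subharmonic, and since it lies in $L^6$ it vanishes. Hence $\rho_*=\sigma_*$ and $E_*=0$. By Steps 1 and 2, $\iint\eta\chi\,\en\to0$.
\end{proof}

We write $g\approx0$ in $X$ if $\|\int\eta g\,dt\|_X=o(\eps)$ for every $\eta\in C_c^\infty(0,1)$. This property passes from $g$ to $\partial_tg$. By equicontinuity of $g/\eps$,
\begin{equation}\label{star}
g\approx0\text{ in }X\quad\text{and}\quad\|\partial_tg\|_{L^2X}=O(\eps)\quad\Longrightarrow\quad\sup_{[0,1]}\|g\|_X=o(\eps).
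\end{equation}

\begin{proposition}\label{rigid}
Along every almost conservative sequence,
\begin{gather}
\iint H=o(\eps^2),\qquad\frac12\iint\big(\sigma|u|^2+|E|^2\big)=\eps^2+o(\eps^2),\label{r1}\\
\partial_tm+\sigma E\approx0\ \text{ in }H^{-3},\qquad\|u\cdot\nabla\sigma\|_{L^2L^2}=o(\eps).\label{r2}
\end{gather}
\end{proposition}

\begin{proof}
The embedding $H^2\subset L^\infty$ on unit cubes gives
\[
\|g\|_{H^{-2}}^2\lesssim\|g\|_1\,\sup_{x_0}\|g\|_{L^1(B_1(x_0))}.
\]
Applying this to $g=\int\eta F\,dt$ and using Lemma~\ref{local}, we get $F\approx0$ in $H^{-2}$. By \eqref{ac}, $\dv(m/\sigma)\approx0$ in $H^{-2}$. Dividing \eqref{mom2} by $\sigma$ and taking the divergence therefore gives
\[
-\Delta(an)+n\approx0\quad\text{in }H^{-4}.
\]
The term $n$ here comes from the electric field. Because of it, the operator $-\Delta+1/a$ acting on $an$ is invertible from $H^{-2}$ to $H^{-4}$, with uniform bounds. So $n\approx0$ in $H^{-2}$, and by \eqref{star},
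\begin{equation}\label{nsmall}
\sup_{[0,1]}\|n\|_{H^{-2}}=o(\eps).
\end{equation}
The first claim of \eqref{r2} now follows from \eqref{mom2}.

Next, $\dv m=-\partial_tn\approx0$. By \eqref{ac} and \eqref{star}, $\dv m=o(\eps)$ in $L^2H^{-4}$. The same is then true of $u\cdot\nabla\sigma=\dv(\sigma u)-\sigma\dv u$. Interpolation with the bound $O(\eps)$ in $L^2H^1$ gives the second claim of \eqref{r2}.

For \eqref{r1}, fix $K$. By \eqref{T} and Lemma~\ref{local}, $\int_0^1|J_KT|\,dt\to0$ uniformly in $x$. Also $\partial_tJ_KT$ is bounded in $L^2L^\infty$. Hence $J_KT\to0$ uniformly in $(t,x)$. Together with \eqref{nsmall}, this gives
\[
\Big|\int q\,J_KT\,dx\Big|\lesssim\|n\|_{H^{-2}}\|J_KT\|_{H^2}+\eps^2\|J_KT\|_\infty=o(\eps^2)
\]
uniformly in time. For $\eta\ge0$, Lemma~\ref{pressure} with $\chi=1$ and \eqref{T} now yield $\limsup\eps^{-2}\iint\eta H\le C_\eta/K$. Since $K$ and $\eta$ are arbitrary and $\int H\,dx\le\eps^2$, we get $\iint H=o(\eps^2)$. The second claim of \eqref{r1} follows from $\int_0^1\E\,dt=\eps^2+o(\eps^2)$ and the last bound in \eqref{basic}.
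\end{proof}

\subsubsection{The exact decay rate}

We return to a periodic profile of rank $r\in\{1,2\}$. By \eqref{modeest}, \eqref{Aform} and \eqref{basic},
\begin{equation}\label{AA0}
\sn{A^0}\lesssim\E^{1/2},\qquad\sn{A-A^0}\lesssim\delta\,\E^{1/2}.
\end{equation}
We first show that the slow modes carry all the energy that is not being dissipated.

\begin{lemma}\label{slow}
There is $C_1$, independent of $\delta$, and for each $\delta\in(0,\delta_0]$ there is $C_\delta\ge1$, such that every weak solution with $\E(0)\le M$ satisfies
\[
\Big|\E(t)-\int_t^{t+1}\sn{A(\tau)}^2d\tau\Big|\le C_1\delta\,\E(t)+C_\delta\big(\E(t)-\E(t+1)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{AA0}, it suffices to prove this with $A^0$ in place of $A$ and with $C_1=1$. Suppose that no $C_\delta$ works. Since the left side is $O(\E(t))$, there is then an almost conservative sequence with
\begin{equation}\label{contra}
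\Big|\eps^2-\int_0^1\sn{A^0}^2dt\Big|>\delta\eps^2 .
\end{equation}

We have $\nabla u=o(\eps)$ in $L^2L^2$ and, by \eqref{r1}, $n=o(\eps)$ in $L^2H^{-1}$. Hence $\hat u$ and $\hat E$ are $o(\eps)$ in $L^2$ outside any fixed neighborhood of the zero frequency. Let $X=L^2(|k|<\delta_0)$. Expanding $\sigma$ in its absolutely convergent Fourier series, we obtain
\[
\hat m=\bar\sigma\hat u+o(\eps),\qquad\widehat{\sigma E}=\bar\sigma\hat E+o(\eps)\qquad\text{in }L^2X .
\]
In the same way, \eqref{r1} becomes
\begin{equation}\label{lowen}
2(2\pi)^3\eps^2=\|\hat E\|_{L^2X}^2+\bar\sigma^{-1}\|\hat m\|_{L^2X}^2+o(\eps^2).
\end{equation}
Since $\av{|v\cdot\nabla\sigma|^2}\ge c|v_y|^2$ for constant vectors $v$, the Poincar\'e inequality on bounded period cells gives $\|u_y\|_2\lesssim\|\nabla u\|_2+\|u\cdot\nabla\sigma\|_2$. By \eqref{r2}, $\hat m_y=o(\eps)$ in $L^2X$.

The first part of \eqref{r2} now gives $\hat E_y\approx0$ in $X$. By \eqref{field}, $\partial_t\hat E=\omega(\omega\cdot\hat m)$, so also $\omega_y(\omega\cdot\hat m)\approx0$ in $X$. By \eqref{ac} and \eqref{star}, both quantities are $o(\eps)$ in $L^2X$. Since $\hat E$ is parallel to $\omega$ and $\hat m_y=o(\eps)$, we conclude that
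\[
|\omega_y|\,\hat E=o(\eps),\qquad|\omega_y|\,|\omega_z|\;\zeta\cdot\hat m=o(\eps)\qquad\text{in }L^2X .
\]
The region $|k|\ge\delta/2$ is negligible. In the remaining region, $|\omega_y|\ge\delta/2$ outside $\Sigma_+$ and $|\omega_z|\ge\delta/2$ outside $\Sigma_0$. So $\hat E=o(\eps)$ outside $\Sigma_+$, and $\zeta\cdot\hat m=o(\eps)$ outside $\Sigma_+\cup\Sigma_0$. Comparing \eqref{lowen} with \eqref{A0} contradicts \eqref{contra}.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{alg}]
Let $\alpha\le2$ and $\Lambda$ be as in Proposition~\ref{linear}. Write $\E_l=\E(l)$ for integers $l\ge0$.

\emph{Step 1: Duhamel's formula.} In \eqref{mom2}, write $Lu=L(m/\sigma)-L(nu/\sigma)$. With $\Psi=a\varrho_j+(-\Delta_k)^{-1}\varrho_j$, the equations \eqref{eig} give
\begin{gather*}
-[\sigma(\nabla(an)+E),w_j]_k=-\lambda_j[n,\Psi]_k,\\
[L(m/\sigma),w_j]_k+[\dv m,\Psi]_k=[m,\sigma^{-1}L_kw_j-\nabla_k\Psi]_k=\lambda_j[m,w_j]_k .
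\end{gather*}
Hence, for almost every $k\in\Sigma_j$,
\[
\partial_tA_j-\lambda_jA_j=[F,\nabla_kw_j]_k-[nu/\sigma,L_kw_j]_k .
\]
By \eqref{modeest}, $\nabla_kw_j$ and $L_kw_j$ are $O(d_j)$ in $L^\infty$. By \eqref{basic} and \eqref{energy}, $\int_l^{l+1}(\|F\|_1+\|nu\|_1)\,dt\lesssim\E_l$. Since $|k|\le d_j<\delta$ on $\Sigma_j$,
\[
\big\|d_je^{-cd_j^2t}\big\|_{L^2(\Sigma_j)}\lesssim G_\delta(t):=\min\{\delta^{5/2},(1+t)^{-5/4}\},\qquad\sum_{l\ge0}G_\delta(l)\lesssim\delta^{1/2}.
\]
Therefore, for $l\le t\le l+1$,
\begin{equation}\label{duhamel}
\sn{A(t)-e^{\lambda t}A(0)}\le Z_l:=C\sum_{l'=0}^lG_\delta(l-l')\,\E_{l'} .
\end{equation}
Put $I_l=\int_l^{l+1}\sn{e^{\lambda t}A(0)}^2dt$, so that $l^\alpha I_l\to\Lambda$. Lemma~\ref{slow} and \eqref{duhamel} give
\begin{equation}\label{key}
|\E_l-I_l|\le C_1\delta\,\E_l+C_\delta(\E_l-\E_{l+1})+Z_l^2+2Z_lI_l^{1/2}.
\end{equation}
Steps 2 and 3 use only \eqref{key}, the limit of $l^\alpha I_l$, and the monotonicity of $\E$.

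\emph{Step 2: The upper bound.} If $C_1\delta\le1/2$, then
\begin{equation}\label{rec}
\E_l\le4I_l+4Z_l^2+2C_\delta(\E_l-\E_{l+1}).
\end{equation}
Letting $l\to\infty$ gives $\lim\E_l\le C\delta(\lim\E_l)^2$. We fix $\delta$ so small that also $C\delta M<1$. Then $\E_l\to0$.

Let $X_l=\max_{l'\le l}(1+l')^\alpha\E_{l'}$. Splitting the sum at $l/2$, and using $\alpha\le2$ and $\E_l\to0$, we find
\begin{equation}\label{Z}
Z_l\lesssim X_l^{1/2}\sum_{l'=0}^l(1+l-l')^{-5/4}(1+l')^{-\alpha/2}\E_{l'}^{1/2}=o(1)\,X_l^{1/2}(1+l)^{-\alpha/2}.
\end{equation}
With $\vartheta=1/(2C_\delta)$, \eqref{rec} reads $\E_{l+1}\le(1-\vartheta)\E_l+4\vartheta(I_l+Z_l^2)$. So for all large $l$,
\[
(2+l)^\alpha\E_{l+1}\le(1-\vartheta/2)X_l+C'
\]
with $C'$ independent of $l$. Hence $X_l$ is bounded.

\emph{Step 3: The limit.} Now let $\delta\in(0,\delta_0]$ be arbitrary. By \eqref{Z}, $Z_l=o(l^{-\alpha/2})$. Fix $\theta>0$ and sum \eqref{key} over $l_0\le l\le(1+\theta)l_0$. The term with $C_\delta$ telescopes to $O(C_\delta l_0^{-\alpha})$, which is negligible compared with $\sum l^{-\alpha}$. As $l_0\to\infty$, we get
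\[
\Big|\sum\E_l-\Lambda\sum l^{-\alpha}\Big|\le\big(C_1\delta\sup_lX_l+o(1)\big)\sum l^{-\alpha}.
\]
Since $\delta$ is arbitrary and $\E$ is monotone,
\[
(1+\theta)^{-\alpha}\Lambda\le\liminf_{t\to\infty}t^\alpha\E(t)\le\limsup_{t\to\infty}t^\alpha\E(t)\le(1+\theta)^\alpha\Lambda .
\]
Letting $\theta\to0$ proves \eqref{charged} and \eqref{neutral}.

\emph{Step 4: Velocity and field.} Define $v$ by $\hat v=\mathbf 1_{\{|k|<\delta_0\}}\hat m/\bar\sigma$. By the choice of $\delta_0$, we have $\int\sigma|v|^2=\bar\sigma\|v\|_2^2=\int m\cdot v$. Also $|\int n|v|^2|\lesssim\E^{3/2}$. The inequality $|m|^2/(2\rho)\ge m\cdot v-\rho|v|^2/2$, together with \eqref{A0} and \eqref{AA0}, gives
\[
\E\ge\frac12\int\Big(\frac{|m|^2}\rho+|E|^2\Big)\ge\sn{A^0}^2-C\E^{3/2}\ge\sn A^2-C\delta\E-C\E^{3/2}.
\]
By \eqref{duhamel}, $t^\alpha\sn{A(t)}^2\to\Lambda$. Letting $t\to\infty$ and then $\delta\to0$ completes the proof.
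\end{proof}

\section{Exponential time decay rate}\label{sec:exp}

\begin{proof}[The proof of Theorem~\ref{expo}{\rm(i)}]
Let $|v|=1$ and $g=v\cdot\nabla\sigma$. By \eqref{steady}, $v\cdot\nabla b=g-\Delta(ag)$. On any ball $B$ of radius $R$, interpolation gives
\[
\|v\cdot\nabla b\|_{L^2(B)}^2\lesssim\|g\|_{L^2(B)}\|g\|_{H^4(B)}\lesssim\|g\|_{L^2(B)}.
\]
So $\sigma$ also satisfies \eqref{P}, with another constant. Apply this with $v$ equal to the mean of $u$ on $B$, use the Poincar\'e inequality, and sum over a covering of bounded overlap. The result is
\begin{equation}\label{korn}
\|u\|_2\lesssim\|\nabla u\|_2+\|u\cdot\nabla\sigma\|_2 .
\end{equation}

Suppose that an almost conservative sequence exists. By \eqref{korn} and \eqref{r2}, $u=o(\eps)$ in $L^2L^2$. Then $m=o(\eps)$ in $L^2H^{-1}$, and \eqref{r2} gives $E\approx0$ in $H^{-3}$. By \eqref{star}, $E=o(\eps)$ in $L^2H^{-3}$. Since $\|E\|_2\lesssim\|E\|_{H^{-3}}+\|n\|_{H^{-1}}$, the first part of \eqref{r1} gives $E=o(\eps)$ in $L^2L^2$. This contradicts the second part of \eqref{r1}.

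Hence there is $\vartheta(M)>0$ such that $\E(t+1)\le(1-\vartheta(M))\E(t)$ whenever $\E(t)\le M$. The energy falls below $1$ after a time depending only on $M$. From then on it decays at the rate given by $\vartheta(1)$, which does not depend on $M$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{expo}{\rm(ii)}]
If \eqref{P} fails, some sequence of translates of $b$ converges in $C^\infty_{\rm loc}$ to a profile that is constant in one direction. The same translates of $\sigma$ converge to its steady state $\sigma_*$. In suitable coordinates $(y,z)\in\R^2\times\R$, we have $\sigma_*=\sigma_*(y)$.

Let $\theta>0$. Choose $0\ne f_1\in C_c^\infty(\R^2)$ with $\int\sigma_*f_1\,dy=0$ and $\|\nabla f_1\|_2<\theta\|f_1\|_2$. A combination of two disjoint, widely dilated bumps will do. Choose $G\in C_c^\infty(\R^2;\R^2)$ with $\dv G=\sigma_*f_1$. For $g\in C_c^\infty(\R)$, the field
\[
Y=\big(-G(y)g'(z),\ \sigma_*(y)f_1(y)g(z)\big)
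\]
is divergence free. If $g$ is dilated widely enough, then $\|\nabla(Y/\sigma_*)\|_2<\theta\|Y/\sigma_*\|_2$. Dividing a suitable translate of $Y$ by $\sigma$ and normalizing, we obtain $w\in C_c^\infty(\R^3)$ with
\[
\dv(\sigma w)=0,\qquad\int\sigma|w|^2=1,\qquad\|\nabla w\|_2\lesssim\theta .
\]
Take $\rho_0=\sigma$ and $u_0=\eps w$, so that $\E(0)=\eps^2/2$. Test \eqref{mom2} with $w$. The term $\sigma(\nabla(an)+E)$ drops out, and \eqref{energy} gives
\[
\eps-C\theta\sqrt{t_0}\,\eps-C_wt_0\eps^2\le\int m(t_0)\cdot w\le\big(2\E(t_0)\big)^{1/2}(1+C_w\eps)^{1/2}.
\]
Choosing first $\theta$ and then $\eps$ small yields $\E(t_0)\ge\frac12\E(0)$.
\end{proof}

\section{Global existence of decaying solutions}\label{sec:ex}

We use two standard facts of the Lions--Feireisl theory for $\gamma>3/2$.

\begin{itemize}
\item[(a)] On a flat torus, finite-energy data with $\int(\rho_0-b)=0$ generate a global renormalized weak solution of \eqref{nsp} that satisfies \eqref{energy}. This is the construction of \cite{FNP}, with the Poisson force as in \cite{KS}. Those papers treat bounded domains, and the construction is the same on a torus. There $\E$ differs from the physical energy by a constant.
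\item[(b)] A sequence of such solutions on domains exhausting $\R^3$, with bounded energy and dissipation and with initial data converging locally in $L^1$, has a subsequence converging locally to a renormalized weak solution; see \cite{FNP} and \cite[Chapter 7]{NS}. The force $\rho E$ passes to the limit because $E$ is compact in $C([0,t];L^3_{\rm loc})$, as in Lemma~\ref{local}.
\end{itemize}

\begin{proof}[The proof of Theorem~\ref{exist}]
\emph{Step 1: Approximation.} If $b$ is periodic of rank $1$ or $2$, let $\Omega_N=\R^3/N(\Gamma\times\mathbb Z^{3-r})$ and $b_N=b$. If $b$ satisfies \eqref{P}, let $\Omega_N=\R^3/N\mathbb Z^3$ and $b_N=\chi_Nb+(1-\chi_N)b_-$. Here $\chi_N$ is a cutoff in the cube $(-N/2,N/2)^3$, with uniformly bounded derivatives, that equals $1$ at distance greater than $1$ from the boundary. For large $N$, every ball of radius $10(R+1)$ in $\Omega_N$ contains a ball of radius $R$ on which $b_N=b$. So the $b_N$ satisfy \eqref{P} uniformly. In both cases the steady states $\sigma_N$ converge locally uniformly to $\sigma$.

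On the fundamental cell centered at the origin, take the data $c_N(\sigma_N/\sigma)(\rho_0,m_0)$, with the constant $c_N$ chosen to make the total charge zero. Since $n_0\in L^1$, we have $c_N=1+O(N^{-3})$. The density perturbation is
\begin{equation}\label{nN}
n_0^N=(c_N-1)\sigma_N+c_N(\sigma_N/\sigma)\,n_0 .
\end{equation}
The kinetic and internal energies converge by dominated convergence. The field energy converges because $n_0^N\to n_0$ in $L^{6/5}$ and the Sobolev inequality for functions of mean zero is scale invariant. Thus $\E^N(0)\to\E(0)$.

Apply (a) and (b). By Helly's theorem we may assume that $\E^N(t)$ converges for every $t$ to a nonincreasing function $\E^\infty(t)$. By lower semicontinuity, the limit solution satisfies
\begin{equation}\label{lsc}
\int\en(t)\,dx+\mu\int_\tau^t\|\nabla u\|_2^2\le\E^\infty(\tau),\qquad0\le\tau\le t .
\end{equation}

\emph{Step 2: Uniform estimates.} On $\Omega_N$ the Sobolev inequality reads $\|u\|_6\lesssim\|\nabla u\|_2+N^{-1}\|u\|_2$, and \eqref{basic} holds uniformly in $N$. So \eqref{ac} holds for almost conservative sequences on tori with $N\to\infty$. The local limits in Lemma~\ref{local} are then defined on $\R^3$, and \S\ref{sub:ac} applies without further change. Under \eqref{P}, the contradiction argument of Section~\ref{sec:exp} therefore gives $\E^N(t+1)\le(1-\vartheta(M))\E^N(t)$ for all large $N$, with $\vartheta(M)>0$ independent of $N$. By \eqref{lsc}, this proves the theorem in that case.

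\emph{Step 3: Ranks one and two.} On $\Omega_N$, integrals in $k$ become sums over the dual lattice with weight $(2\pi)^3/|\Omega_N|$. The point $k=0$ is treated separately. There $\hat E=0$, and $\int m_z\,dx$ is conserved by \eqref{mom2}. We add the constant
\[
\frac1{2\bar\sigma|\Omega_N|}\Big|\int m_z\,dx\Big|^2=O(N^{-3})
\]
to $\sn A^2$, $\sn{A^0}^2$ and $\sn{e^{\lambda t}A(0)}^2$. The proof of Lemma~\ref{slow} then applies for all $N\ge N_0(\delta)$, with constants independent of $N$. The Duhamel estimate is pointwise in $k$, so it also holds, with a Riemann sum in place of $\|d_je^{-cd_j^2t}\|_{L^2(\Sigma_j)}$.

These Riemann sums converge as $N\to\infty$. So do the sums defining $I_l$. Indeed, the first term of \eqref{nN} is $\Gamma$-periodic and does not contribute for $0<|k|<\delta_0$. The remaining data converge in $L^1$, so $|k|A_j(0)$ converges uniformly. The limiting integrand is continuous almost everywhere and is $O(|k|^{-2})$.

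Consequently \eqref{key} holds for $\E^\infty$. Steps 2 and 3 of the proof of Theorem~\ref{alg} give $t^\alpha\E^\infty(t)\to\Lambda$. By \eqref{lsc}, this is the required upper bound. By \eqref{lsc} again, the limit solution satisfies \eqref{AA0} and \eqref{duhamel} with $\E^\infty$ in place of $\E$. Step 4 of that proof then gives the matching lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} A. V. Andreev, S. A. Kivelson and B. Spivak, Hydrodynamic description of transport in strongly correlated electron systems, \emph{Phys. Rev. Lett.} \textbf{106} (2011), 256804.

\bibitem{AEK} M. N. Azlan, S. Enomoto and Y. Kagei, On the spectral properties for the linearized problem around space-time periodic states of the compressible Navier--Stokes equations, arXiv:2102.13315.

\bibitem{CDHMM} K. Carrapatoso, J. Dolbeault, F. H\'erau, S. Mischler and C. Mouhot, Weighted Korn and Poincar\'e--Korn inequalities in the Euclidean space and associated operators, \emph{Arch. Ration. Mech. Anal.} \textbf{243} (2022).

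\bibitem{CD} N. Chikami and R. Danchin, On the global existence and time decay estimates in critical spaces for the Navier--Stokes--Poisson system, \emph{Math. Nachr.} \textbf{290} (2017).

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} \textbf{3} (2001), 358--392.

\bibitem{FP} E. Feireisl and H. Petzeltov\'a, Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow, \emph{Arch. Ration. Mech. Anal.} \textbf{150} (1999), 77--96.

\bibitem{KS} T. Kobayashi and T. Suzuki, Weak solutions to the Navier--Stokes--Poisson equation, \emph{Adv. Math. Sci. Appl.} \textbf{18} (2008), 141--168.

\bibitem{LMZ} H.-L. Li, A. Matsumura and G. Zhang, Optimal decay rate of the compressible Navier--Stokes--Poisson system in $\R^3$, \emph{Arch. Ration. Mech. Anal.} \textbf{196} (2010), 681--713.

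\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LWZ} H. Liu, J. Wu and H. Zhong, Global solutions to the compressible Navier--Stokes--Poisson equations in the half-space and exterior domains, arXiv:2610.15588.

\bibitem{MRS} P. A. Markowich, C. A. Ringhofer and C. Schmeiser, \emph{Semiconductor Equations}, Springer, 1990.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} \textbf{20} (1980), 67--104.

\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{PS} Y.-F. Peng and X. Shi, Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains, arXiv:1805.06352.

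\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} \textbf{88} (1985), 209--222.

\bibitem{SX} X. Song and C. Xiong, Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces, arXiv:2610.35320.

\bibitem{TWW} Z. Tan, Y. J. Wang and Y. Wang, Stability of steady states of the Navier--Stokes--Poisson equations with non-flat doping profile, \emph{SIAM J. Math. Anal.} \textbf{47} (2015), 179--209.

\bibitem{W} Y. J. Wang, Decay of the Navier--Stokes--Poisson equations, \emph{J. Differential Equations} \textbf{253} (2012), 273--297.

\bibitem{Wi} M. Wiegner, Decay results for weak solutions of the Navier--Stokes equations on $\R^n$, \emph{J. London Math. Soc.} \textbf{35} (1987), 303--313.

\end{thebibliography}
\end{document}
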